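\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathfrak D}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Homological Domination in Random Simplicial Complexes\\
A Short Proof via Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the homological domination principle of Costa and Farber. This theorem determines the asymptotics of the Betti number of a multi-parameter random simplicial complex in the critical dimension, and shows that every other Betti number is smaller by a power of $n$. The proof uses only the mean and the variance of the degree of one simplex. It needs no computation of the variance of the face numbers and no case analysis of their growth rates.
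\end{abstract}

\section{Introduction}

This paper concerns the random simplicial complexes of A. Costa and M. Farber \cite{CF1}, \cite{CF3}. They are built one dimension at a time, an $i$-simplex being added with probability $p_i$ once its boundary is present. The random complexes of Linial, Meshulam and Wallach \cite{LM}, \cite{MW} and the random clique complexes of Kahle \cite{Ka} arise for particular choices of the $p_i$.

The main theorem of \cite{CF3} is the {\it homological domination principle}. It was announced for expectations in \cite{CF0} and is stated below as Theorem \ref{thmdom}. The proof in \cite{CF3} applies the Morse inequalities to a concentration theorem for all the face numbers $f_d$. To obtain that theorem one computes $\E(f_d^2)$ by sorting pairs of simplexes according to their intersection, and then locates the largest term of the resulting sum. Three cases must be followed through the argument, according to the sign of the growth exponent of $f_d$. Second moment computations of this kind also underlie the related results of Fowler \cite{Fo} and the finer limit theorems of Owada, Samorodnitsky and Thoppe \cite{OST}.

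We keep the Morse inequalities and replace the rest by one identity (Lemma \ref{lmdeg}), applied to the three functions
$$x,\qquad |x-\mu|,\qquad x(x-1)$$
of the degree $x$ of a simplex. The first gives the expected face numbers. The second shows that $f_d$ is nearly a fixed multiple of $f_{d-1}$ up to the critical dimension, so that concentration follows by telescoping. The third bounds the Betti numbers above the critical dimension directly, so no concentration is needed there. The dependence between different degrees is never estimated. The whole proof occupies \S\S\ref{secdeg}--\ref{secproof}, and it also covers a borderline case which face numbers alone cannot settle (Example \ref{exborder}).

The individual ingredients are known. The binomial law of a degree appears in \cite[Corollary 3.4]{CF1} and in \cite[\S7]{CF3}, where it is used for other purposes. Bounding homology by counting pairs of adjacent simplexes is an idea of Kahle \cite[\S7]{Ka}, who used a discrete gradient field; see also \cite[\S8.2]{BR}. Counting by successive extensions is standard for random graphs (see \cite{Sp}), and dividing by a product of mean degrees is the usual normalisation of a branching process. The contribution of this paper is to show that these devices suffice for the full theorem. No result of the cited papers is assumed. The vanishing of rational homology below the critical dimension (\cite{Fo}, \cite[\S8]{CF3}) is a separate theorem, which we neither use nor reprove.

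\section{The model}\label{secmodel}

Fix $r\ge 0$ and $\p=(p_0,\dots,p_r)\in(0,1]^{r+1}$, and let $n>r$. Write $\Omega_n^r$ for the set of simplicial complexes of dimension at most $r$ with vertices in $\{1,\dots,n\}$. For $K\in\Omega_n^r$, let $f_i(K)$ count the $i$-simplexes of $K$. Let $e_i(K)$ count its {\it external} $i$-faces, that is, the minimal subsets of $\{1,\dots,n\}$ which are not simplexes of $K$ and have $i+1$ elements. The measure of \cite{CF1}, \cite{CF3} is
\begin{equation}\label{measure}
\PP_{r,\p}(K)=\prod_{i=0}^r p_i^{f_i(K)}(1-p_i)^{e_i(K)},\qquad\mbox{where } 0^0=1.
\end{equation}

We use the following description of this measure, as in \cite{FMN}. For $i=0,\dots,r$, {\it mark} each $(i+1)$-element subset of $\{1,\dots,n\}$ with probability $p_i$, all choices being independent. Let $Y$ consist of the sets all of whose nonempty subsets are marked. Every set outside $K$ contains an external face of $K$. Hence $Y=K$ if and only if all simplexes of $K$ are marked and no external face of $K$ is marked. Thus $Y$ has the law (\ref{measure}).

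We regard the empty set as a simplex of $Y$ of dimension $-1$, so that $f_{-1}=1$. The Betti numbers $b_j=b_j(Y)$ are unreduced and are taken over an arbitrary field. The abbreviation a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\section{The critical dimension}

Write $p_i=n^{-\alpha_i}$, where $\alpha=(\alpha_0,\dots,\alpha_r)\in\R_+^{r+1}=[0,\infty)^{r+1}$ may depend on $n$. For $0\le d\le r$ set
$$\psi_d(\alpha)=\sum_{i=0}^d\binom di\alpha_i,\qquad
\tau_d(\alpha)=\sum_{i=0}^d\bigl(1-\psi_i(\alpha)\bigr).$$
Clearly $\psi_0\le\psi_1\le\dots\le\psi_r$ on $\R_+^{r+1}$. Consider the domains
$$\D_k=\{\alpha\in\R_+^{r+1};\ \psi_k(\alpha)<1<\psi_{k+1}(\alpha)\},\qquad 0\le k\le r,$$
and the quantity
$$e(\alpha)=\min_{0\le s\le r}|1-\psi_s(\alpha)|.$$
For $\alpha\in\D_k$ one has $e(\alpha)=\min\{1-\psi_k(\alpha),\,\psi_{k+1}(\alpha)-1\}>0$. When $k=r$, the terms involving $\psi_{k+1}$ are omitted here and in the definition of $\D_k$.

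\begin{definition}[\cite{CF3}]
The random complex $Y$ has {\it critical dimension} $k$ if $\alpha(n)$ converges to a point $\alpha_\ast\in\D_k$.
\end{definition}

We shall work with the numbers
\begin{equation}\label{defN}
\mu_d=n^{1-\psi_d(\alpha)},\qquad
N_d=\frac{\mu_0\mu_1\cdots\mu_d}{(d+1)!}=\frac{n^{\tau_d(\alpha)}}{(d+1)!},\qquad N_{-1}=1.
\end{equation}
They satisfy $(d+1)N_d=\mu_dN_{d-1}$. As we shall see, $\mu_d$ is essentially the mean degree of a $(d-1)$-simplex.

\section{The homological domination principle}

We now state the theorem of \cite[\S4]{CF3}.

\begin{theorem}[Costa--Farber]\label{thmdom}
Let $Y\in\Omega_n^r$ be a random complex with $p_i=n^{-\alpha_i}$, where $\alpha=\alpha(n)\in\R_+^{r+1}$ converges to $\alpha_\ast\in\D_k$ for some $0\le k\le r$. Then:
\begin{enumerate}
\item There is a sequence $t\to0$ such that, a.a.s.,
\begin{equation}\label{first}
(1-t)\cdot\frac{n^{\tau_k(\alpha)}}{(k+1)!}\ \le\ b_k(Y)\ \le\ (1+t)\cdot\frac{n^{\tau_k(\alpha)}}{(k+1)!}.
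\end{equation}
\item For every $j\ne k$, a.a.s.,
\begin{equation}\label{second}
b_j(Y)\ \le\ (1+o(1))\cdot(r+1)!\cdot n^{-e(\alpha)}\cdot b_k(Y).
\end{equation}
\end{enumerate}
\end{theorem}

The proof, given in \S\ref{secproof}, shows that one may take $t=n^{-e(\alpha)/4}$.

\section{Degrees, face numbers and cycles}\label{secdeg}

The {\it degree} $\deg\sigma$ of a $(d-1)$-simplex $\sigma$ of $Y$ is the number of $d$-simplexes of $Y$ containing it. In particular $\deg\emptyset=f_0$. Throughout this section $0\le d\le r$, and $\sum_\sigma$ denotes the sum over the $(d-1)$-simplexes of $Y$.

\begin{lemma}\label{lmdeg}
Let $B_d$ be a binomial random variable with $n-d$ trials and success probability $\mu_d/n$. Then for every real function $\varphi$,
\begin{equation}\label{key}
\E\sum_\sigma\varphi(\deg\sigma)=\E f_{d-1}\cdot\E\,\varphi(B_d).
\end{equation}
\end{lemma}

\begin{proof}
Fix a $d$-element set $\sigma$. For $v\notin\sigma$, let $A_v$ be the event that all the sets $\rho\cup\{v\}$ with $\rho\subseteq\sigma$ are marked. Exactly $\binom di$ of these sets have dimension $i$, so
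$$\PP(A_v)=\prod_{i=0}^dp_i^{\binom di}=\mu_d/n.$$
The $n-d$ events $A_v$ and the event $\sigma\in Y$ involve disjoint families of marks, so they are independent. If $\sigma\in Y$, then $\deg\sigma$ is the number of events $A_v$ which occur. Hence $\sigma$ contributes $\PP(\sigma\in Y)\cdot\E\,\varphi(B_d)$ to the left side of (\ref{key}). Summing over all $d$-element sets gives the result.
\end{proof}

\begin{proposition}\label{prop}
For $0\le d\le r$ the following inequalities hold:
\begin{enumerate}
\item[{\rm (a)}] $\E f_d\le N_d$;
\item[{\rm (b)}] $\displaystyle\E\left|\frac{f_d}{N_d}-1\right|\le\sum_{i=0}^d\left(\frac1{\sqrt{\mu_i}}+\frac in\right)$;
\item[{\rm (c)}] $\E\, b_d\le\mu_dN_d$, provided that $d\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each $d$-simplex has $d+1$ faces of dimension $d-1$, so
\begin{equation}\label{count}
(d+1)f_d=\sum_\sigma\deg\sigma.
\end{equation}
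Since $\E B_d\le\mu_d$, formula (\ref{key}) gives $(d+1)\,\E f_d\le\mu_d\,\E f_{d-1}$. Now (a) follows by induction from $f_{-1}=N_{-1}=1$.

\medskip
(b) The variable $B_d$ has mean $\mu_d-d\mu_d/n$ and variance at most $\mu_d$. Therefore $\E|B_d-\mu_d|\le\sqrt{\mu_d}+d\mu_d/n$. By (\ref{count}), (\ref{key}) and (a),
$$\E\,\bigl|(d+1)f_d-\mu_df_{d-1}\bigr|\ \le\ \E\sum_\sigma|\deg\sigma-\mu_d|
\ \le\ N_{d-1}\left(\sqrt{\mu_d}+\frac{d\mu_d}{n}\right).$$
Dividing by $(d+1)N_d=\mu_dN_{d-1}$, we get
$$\E\left|\frac{f_d}{N_d}-\frac{f_{d-1}}{N_{d-1}}\right|\le\frac1{\sqrt{\mu_d}}+\frac dn.$$
Adding these inequalities in dimensions $0,\dots,d$ gives (b).

\medskip
(c) Let $S$ be the set of $d$-simplexes of $Y$ all of whose $(d-1)$-faces have degree at least $2$. A face of degree $1$ cannot cancel in a boundary. Hence every $d$-cycle is supported on $S$, and $b_d\le|S|$. Counting incidences as in (\ref{count}), we find
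$$(d+1)\,b_d\ \le\ (d+1)|S|\ \le\sum_{\sigma:\ \deg\sigma\ge2}\deg\sigma\ \le\ \sum_\sigma\deg\sigma\,(\deg\sigma-1).$$
Since $\E[B_d(B_d-1)]\le\mu_d^2$, by (\ref{key}) and (a) the last sum has expectation at most $\mu_d^2N_{d-1}=(d+1)\mu_dN_d$.
\end{proof}

\section{Proof of Theorem \ref{thmdom}}\label{secproof}

Put $\eps=n^{-e(\alpha)}$ and $t=\eps^{1/4}$. Both tend to $0$, because $e(\alpha)\to e(\alpha_\ast)>0$. For large $n$ we have $\alpha\in\D_k$, and so
\begin{equation}\label{gap}
\mu_d\ge1/\eps\quad\mbox{for } 0\le d\le k,\qquad\quad \mu_d\le\eps\quad\mbox{for } k<d\le r.
\end{equation}
Thus for $j\ne k$ the product $\mu_0\cdots\mu_j$ is at most $\eps\,\mu_0\cdots\mu_k$, and hence
\begin{equation}\label{peak}
N_j\le(r+1)!\,\eps\,N_k\qquad\mbox{for } -1\le j\le r,\ j\ne k.
\end{equation}
Note also that $1/n\le1/\mu_0\le\eps$. So (\ref{gap}) and Proposition \ref{prop}(b) give
\begin{equation}\label{conc}
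\E\,|f_d/N_d-1|=O(\eps^{1/2})\qquad\mbox{for } 0\le d\le k.
\end{equation}

To prove (\ref{first}), recall that $f_k-b_k$ is the sum of the ranks of the boundary maps into and out of the $k$-chains. This gives the Morse inequalities
$$0\le f_k-b_k\le f_{k-1}+f_{k+1},$$
where $f_{r+1}=0$. By Proposition \ref{prop}(a) and (\ref{peak}), the right side has expectation $O(\eps N_k)$. Together with (\ref{conc}) this yields $\E\,|b_k/N_k-1|=O(\eps^{1/2})$. By Markov's inequality, $|b_k/N_k-1|\le t$ a.a.s., which is (\ref{first}).

To prove (\ref{second}) we may assume that $j\le r$, since otherwise $b_j=0$. If $j<k$, then $b_j\le f_j\le(1+t)N_j$ a.a.s., by (\ref{conc}) and Markov's inequality. If $j>k$, then $\PP(b_j>N_j)\le\mu_j\le\eps$, by Proposition \ref{prop}(c) and Markov's inequality. In both cases (\ref{peak}) and (\ref{first}) show that, a.a.s.,
$$b_j\ \le\ (1+t)N_j\ \le\ \frac{1+t}{1-t}\cdot(r+1)!\cdot\eps\cdot b_k.$$
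This is (\ref{second}). \qed

\begin{remark}
The proof gives more than (\ref{second}) above the critical dimension. For $k<j\le r$ and large $n$, Proposition \ref{prop}(c), (\ref{gap}) and (\ref{peak}) give $\E\,b_j\le(r+1)!\,\eps^2N_k$. Hence for any sequence $\omega\to\infty$,
$$b_j(Y)\le\omega\cdot n^{-2e(\alpha)}\cdot b_k(Y),\qquad\mbox{a.a.s.}$$
\end{remark}

\begin{example}\label{exborder}
The bound $b_j\le f_j$ is not always enough for (\ref{second}). Take $r=1$ and $\alpha=(0,2)$, so that $Y$ is the random graph $G(n,n^{-2})$. Here $k=0$, $e(\alpha)=1$ and $b_0\le n$, so (\ref{second}) requires $b_1\le2+o(1)$, a.a.s. However, $f_1$ converges in law to a Poisson variable of mean $1/2$, so $\PP(f_1\ge3)$ does not tend to $0$. The argument of \cite[\S6]{CF3} for dimensions with $\tau_j(\alpha_\ast)=0$ relies on the inequality $\tau_k(\alpha_\ast)>e(\alpha_\ast)$, which fails in this example. Proposition \ref{prop}(c) gives $\E\,b_1\le1/(2n)$.
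\end{example}

\end{document}
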